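# BIG-JUMP ZONES AND LOWER LIMITS FOR TAILS OF CONVOLUTION POWERS

Claude

*Autonomous unpublished manuscript*

Let $F$ be any distribution on the real line with right-unbounded support. We give necessary and sufficient conditions, involving at most two summands, for the principle of a single big jump to hold for $\overline{F^{*n}}(x)$ when $n$ grows with $x$. No regularity of the tail and no moments are assumed. In the case of finite variance we also identify the only possible limit of $\overline{F^{*n}}(x)/(n\overline F(x))$ along a power curve, and we prove a local criterion.

**1. Introduction.** Let $\xi,\xi_1,\xi_2,\dots$ be independent random variables with a common distribution $F$ on $\mathbf R$, and let $\overline F(x)=\mathbf P\{\xi>x\}$ be positive for all $x$. Write $S_n=\xi_1+\dots+\xi_n$ and $M_n=\max_{i\le n}\xi_i$, with $S_0=0$ and $M_0=-\infty$. Unspecified limits are taken as $x\to\infty$. The letters $C$ and $c$ denote positive constants which may change from line to line.

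By a *zone of order* $p>0$ we mean a nondecreasing function $N:[1,\infty)\to\{2,3,\dots\}$ such that
$$N(x)\le C(x/y)^pN(y)\qquad\text{for all }x\ge y\ge1 .$$
It describes the set of pairs $n\le N(x)$. Every nondecreasing $N$ with $N(2x)=O(N(x))$ is a zone of some order. A region $x\ge x_n$ corresponds to a zone of order $p$ whenever $x_n/n^{1/p}$ is nondecreasing. We consider zones of large deviations, that is, we assume
$$S_{N(x)}/x\to0\quad\text{in probability}.\tag{1}$$

We say that the *principle of a single big jump holds in the zone $N$* if
$$\max_{1\le n\le N(x)}\frac{\mathbf P(\{S_n>x\}\,\triangle\,\{M_n>x\})}{n\overline F(x)}\to0 .\tag{2}$$
Then the conditional laws of $(\xi_1,\dots,\xi_n)$ given these two events merge in total variation, and
$$\mathbf P\{S_n>x\}\sim n\overline F(x)\qquad\text{uniformly in }n\le N(x).\tag{3}$$
For $\xi\ge0$, properties (2) and (3) coincide.

Put
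$$D(z)=\mathbf E\min(\xi^2/z^2,1)+|\mathbf E\{\xi/z;\,|\xi|\le z\}|,$$
$$B(x,z)=\mathbf P\{\xi_1+\xi_2>x,\ \xi_1>z,\ \xi_2>z\},\qquad \Lambda(x)=-\log (N(x)\overline F(x)).$$
The degenerate convergence criterion [10] states that, if $z\to\infty$ and $m\ge1$ varies with $z$, then $S_m/z\to0$ in probability if and only if $mD(z)\to0$. Thus (1) means $N(x)D(x)\to0$, and it implies $\Lambda(x)\to\infty$.

Our main result characterizes (2).

THEOREM 1. *For any distribution $F$ and any zone $N$ satisfying* (1), *the following are equivalent:*

(a) *the principle of a single big jump holds in the zone $KN$ for every integer $K\ge1$;*

(b) *there is a function $h=h(x)\to\infty$, $h=o(x)$, such that*
$$N(x)D(h)\to0\quad\text{and}\quad \overline F(x-h)\sim\overline F(x),\tag{A}$$
$$N(x)B(x,h)=o(\overline F(x)),\tag{B}$$
$$\limsup\frac{N(x)}{\Lambda(x)}\log\mathbf E\exp\Big(\frac{2\Lambda(x)}x\min(\xi,h)\Big)\le0 .\tag{C}$$

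*If $N$ has order $1$, then* (C) *may be omitted from* (b), *and it suffices to take $K=1$ in* (a).

For $N\equiv2$ and $\xi\ge0$ this is the familiar description of subexponentiality, together with Chistyakov's passage from two summands to any fixed number [6].

For growing $n$, the question of where (3) holds goes back to Heyde [11] and A. V. Nagaev [13]. For later work see S. V. Nagaev [14], Pinelis [15], Rozovskii [16], the monograph [5] and the recent paper [4]. The sharp results known to us assume some regularity of the tail.

The closest earlier work is the general theory of Denisov, Dieker and Shneer [7], from which we take the separation into insensitivity, two big jumps and small steps. Their conditions are sufficient ones. They require the two-jump estimate, with the full factor $n$, at all levels down to the truncation height, far outside the zone. They also require a large deviation estimate for a sum of $n$ truncated steps. In Theorem 1 the two-jump estimate is needed only on the boundary of the zone, no condition involves more than two summands, and the conditions are necessary.

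With finite variance the auxiliary function disappears, and a one-sided bound along the boundary is already enough to force the conditions.

THEOREM 2. *Let $\mathbf E\xi=0$ and $\mathbf E\xi^2=1$. Let $N$ be a zone of order $2$ with $N(x)\to\infty$ and $N(x)=o(x^2)$. Put $b(x)=\sqrt{N(x)}$ and $\theta=\limsup 2N(x)\Lambda(x)/x^2$, and consider the conditions*
$$\overline F(x-b(x))\sim\overline F(x),\tag{4}$$
$$N(x)B(x,b(x))=o(\overline F(x)).\tag{5}$$

(i) *If, as $x\to\infty$ through the integers,*
$$\limsup\frac{\mathbf P\{S_{N(x)}>x\}}{N(x)\overline F(x)}\le1,\tag{6}$$
*then* (4) *and* (5) *hold and $\theta\le1$.*

(ii) *If* (4) *and* (5) *hold and $\theta<1$, then* (2) *holds.*

(iii) *If $N$ has order $p<2$, then* (4) *implies $\theta=0$. Hence each of* (2), (3) *and* (6) *is equivalent to the pair* (4), (5).

For instance, if $\overline F(x)\sim x^{-r}$ with $r>2$, then (4) and (5) always hold, and $\theta=1$ gives the classical boundary $x=\sqrt{(r-2)n\log n}$. If $\overline F(x)\sim e^{-x^\alpha}$ with $0<\alpha<1$, the deciding condition is (4), which reads $N(x)=o(x^{2-2\alpha})$.

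The theorem does not decide the case $\theta=1$. In that case (ii) applies to the zones $[cN]$, $c<1$, so the boundary is located up to a factor $1+o(1)$.

The third theorem concerns limits other than $1$. Foss and Korshunov [9], building on Rudin [17], proved that $\liminf\overline{F*F}(x)/\overline F(x)=2$ for every heavy-tailed law on the half-line. They also showed that a limit of this ratio is always determined by the Laplace transform at its abscissa of convergence. Random sums were treated in [8]. When $n$ grows as a power of $x$, a stretched exponential moment takes the place of the Laplace transform.

THEOREM 3. *Let $\mathbf E\xi=0$ and $\mathbf E\xi^2=1$. Let $N$ be a zone with $N(x)\sim ax^{2-2\alpha}$, where $a>0$ and $0<\alpha<1$. Put $\hat\gamma=\sup\{\gamma\ge0:\mathbf Ee^{\gamma\xi_+^\alpha}<\infty\}\in[0,\infty]$. Then*
$$\liminf\frac{\mathbf P\{S_{N(x)}>x\}}{N(x)\overline F(x)}\le e^{a\alpha^2\hat\gamma^2/2}\le\limsup\frac{\mathbf P\{S_{N(x)}>x\}}{N(x)\overline F(x)} .$$

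Section 2 reduces any number of big jumps to two. The three theorems are proved in Sections 3–5. Section 6 contains the local criterion, and Section 7 draws consequences for the linear and power zones. Section 8 shows that neither (5) nor the growth restriction on $N$ can be dropped.

**2. Reduction to two big jumps.** We often write $N$, $h$, $\Lambda$ for the values at $x$. Call $h$ *regular* if it is nondecreasing, $h\to\infty$, $h=o(x)$ and, for every fixed $K$,
$$\sup_{y\ge x/K}\frac{\overline F(y-h(x))}{\overline F(y)}\to1 .\tag{7}$$
In this section $N$ is a zone of order $p$, the function $h$ is regular and satisfies (B), and
$$N\,\mathbf P\{|\xi|>h\}\to0,\qquad ND(h)=O(1).\tag{8}$$
Let $G$ be the restriction of $F$ to $(h,\infty)$, and put $S'_n=\sum_{i\le n}\min(\xi_i,h)$. Taylor's formula gives, for all $z>0$,
$$\mathbf Ee^{\ell\min(\xi,z)/z}\le1+C_LD(z),\qquad0\le\ell\le L.\tag{9}$$

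At a level $w<x$, condition (B) provides only the factor $N(w)$. The next lemma shows that, if the jumps are added in decreasing order, the resulting loss is a constant per jump.

LEMMA 1. *There is $\varepsilon=\varepsilon(x)\to0$ such that, for $1\le k\le n\le N$ and $0<y\le x$,*
$$\binom nk\overline{G^{*k}}(y)\le n\overline F(y)\,[\varepsilon(ex/y)^p]^{k-1}.$$

PROOF. For $w\le h$ we have $\overline{G*G}(w)=\overline F(h)\overline G(w)$. For $h<w\le x$ we have $\overline G(w)=\overline F(w)$ and $\overline{G*G}(w)\le B(w,h(w))$. So (8), (B) and the growth bound on $N$ yield
$$N\,\overline{G*G}(w)\le\varepsilon(x/w)^p\,\overline G(w),\qquad0<w\le x,\tag{10}$$
with $\varepsilon\to0$. Put $T_k(y)=\mathbf P\{\xi_1\ge\dots\ge\xi_k>h,\ S_k>y\}$. We claim that
$$N^{k-1}T_k(y)\le\overline G(y)\prod_{j=2}^k\varepsilon\Big(\frac{kx}{jy}\Big)^p,\qquad 0<y\le x.\tag{11}$$

This is clear for $k=1$. On the event defining $T_k(y)$ we have $S_{k-1}\ge(k-1)S_k/k$. Therefore
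$$T_k(y)\le\int T_{k-1}(y_z)\,G(dz),\qquad y_z=\max\{y-z,\,(k-1)y/k\}.$$
Apply the induction hypothesis at $y_z$, using $(k-1)/y_z\le k/y$ and $\overline G(y_z)\le\overline G(y-z)$. This produces the factors with $j<k$. The remaining integral is $\overline{G*G}(y)$, and (10) produces the factor with $j=k$. Thus (11) holds.

Finally, $\binom nk\overline{G^{*k}}(y)\le n^kT_k(y)$ and $\prod_{j=2}^k(k/j)\le e^{k-1}$. $\square$

LEMMA 2. *If $\mathbf P\{S'_N>(1-\delta)x\}=o(N\overline F(x))$ for some $\delta\in(0,1)$, then* (2) *holds.*

PROOF. All estimates are uniform in $n\le N$. By (8) and Kolmogorov's inequality, the variables $\max_{m\le N}(|S_m|+|S'_m|)/h$ are tight. Choose $L$ so that they are at most $L$ with probability at least $1/2$, and put $K=2/\delta$.

Take $[N/n]$ disjoint blocks of $n$ consecutive indices in $\{1,\dots,N\}$. For each block, consider the event that its truncated summands add up to more than $x-x/K$, while all partial sums of the other truncated summands lie in $[-Lh,Lh]$. For large $x$ these events are disjoint, and each implies $S'_N>(1-\delta)x$. Hence
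$$\mathbf P\{S'_n>x-x/K\}\le\frac{4n}N\,\mathbf P\{S'_N>(1-\delta)x\}=o(n\overline F(x)).\tag{12}$$

Split the rest of the event $\{S_n>x\}$ according to the number $k\ge1$ of summands exceeding $h$. Its probability is at most
$$\sum_{k=1}^n\binom nk\mathbf E\{\overline{G^{*k}}(x-S_{n-k}^+);\ M_{n-k}\le h,\ S_{n-k}\le x-x/K\}.\tag{13}$$
By (7), there is $\eta=\eta(x)\to0$ such that
$$\overline F(x-s)\le e^{\eta(1+s/h)}\overline F(x),\qquad 0\le s\le x-x/K.$$
By (9) and Jensen's inequality, $\mathbf E\exp(\eta(S'_m)^+/h)\le C^\eta$ for $m\le N$. So Lemma 1 bounds (13) by
$$(1+o(1))\,n\overline F(x)\sum_{k\ge1}[\varepsilon(eK)^p]^{k-1}.$$
Together with (12), this gives $\mathbf P\{S_n>x\}\le(1+o(1))n\overline F(x)$.

In the other direction, for every fixed $L$,
$$\mathbf P\{S_n>x,\ M_n>x\}\ge n\overline F(x+Lh)\,\mathbf P\{S_{n-1}\ge-Lh,\ M_{n-1}\le h\}.$$
By (7), (8) and tightness, the left side is at least $(1-o(1))n\overline F(x)$. Since $\mathbf P\{M_n>x\}\le n\overline F(x)$, we obtain (2). $\square$

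**3. Arbitrary distributions: proof of Theorem 1.** We first remove the regularity requirement on $h$.

LEMMA 3. *If $h\to\infty$, $h=o(x)$ satisfies* (A) *and* (B), *then so does some regular function $h_1\le h$. If $h$ satisfies* (C), *then so does $h_1$.*

PROOF. Put $h_0(x)=\inf_{y\ge x}h(y)$. Choose $y\ge x$ with $h(y)\le2h_0(x)$. Since $N(x)D(h(y))\to0$, we have $S_{N(x)}/h_0(x)\to0$ in probability. Therefore
$$\eta(u)\equiv\sup_{w\ge u}N(w)D(h_0(w))\to0\qquad\text{as }u\to\infty.$$

Choose a nondecreasing $u(x)\to\infty$ with $u(x)=o(x)$ and $(x/u(x))^p\eta(u(x))\to0$. For large $x$ one may take the running supremum of $\max\{\sqrt x,\ x\,\eta(\sqrt x)^{1/(2p)}\}$. Put $h_1=h_0\circ u$.

Then $ND(h_1)\to0$. Also $h_1(x)\le h(y)$ for $y\ge u(x)$, which gives (7). Condition (B) follows from
$$B(x,h_1)\le B(x,h)+2\overline F(h_1)\overline F(x-h).$$
The expression in (C) is monotone in $h$. $\square$

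LEMMA 4. *Conditions* (1) *and* (2) *imply* (A) *and* (B) *for some $h\to\infty$, $h=o(x)$.*

PROOF. Put $n=N(x/2)$. Then $n-1\ge cN(x)$, and (2) applies to $n$ at all levels $y\ge x/2$. Fix an integer $L$ and let
$$q=\inf\{z\ge0:\mathbf P\{|S_{n-1}|>z\}\le1/L\}.$$
By (1), $q=o(x)$ and $\mathbf P\{M_{n-1}>x/4\}\to0$. Symmetrization and Lévy's inequality give $\mathbf P\{|S_m|>1\}\ge\mathbf P\{|\xi_1-\xi_2|>2\}/4>0$ for all $m\ge1$. So $q\ge1$ if $L$ is large.

For $y\ge x/2$,
$$\mathbf P\{S_n>y,\ M_n\le y\}\ge nF(y-q,y]\,\mathbf P\{S_{n-1}\ge q,\ M_{n-1}\le x/4\},$$
$$\mathbf P\{S_n\le y,\ M_n>y\}\ge nF(y,y+q]\,\mathbf P\{S_{n-1}\le-q,\ M_{n-1}\le x/4\}.$$
For large $x$, one of the two probabilities on the right exceeds $1/(3L)$. In either case (2) gives $\overline F(y+q)\sim\overline F(y)$ uniformly in $y\ge x/2$. Hence $\overline F(x-Lq)\sim\overline F(x)$.

Now let $L=L(x)\to\infty$ sufficiently slowly, and put $h=Lq$. Then $h\to\infty$, $h=o(x)$, $\overline F(x-h)\sim\overline F(x)$, and $S_{n-1}/h\to0$ in probability. This is (A).

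Counting the cases of exactly one and exactly two summands above $h$, we get
$$\mathbf P\{S_n>x-h\}\ge n\overline F(x)\pi_{n-1}+\binom n2B(x,h)\pi_{n-2},$$
where $\pi_m=\mathbf P\{S_m\ge-h,\ M_m\le h\}\to1$ uniformly in $m\le N$. The left side is at most $(1+o(1))n\overline F(x)$, and (B) follows. $\square$

LEMMA 5. *Let a regular $h$ satisfy* (A) *and* (B). *Then it satisfies* (C) *if either assertion* (a) *of Theorem 1 holds or $N$ has order $1$.*

PROOF. Put $\lambda=2\Lambda/x$. It is enough to consider sequences of $x$ along which $\lambda h$ is bounded or tends to infinity. In the first case (C) follows from (9) and (A).

Suppose that $\lambda h\to\infty$. For fixed $K$, (7) gives $\log(\overline F(x/K)/\overline F(x))=o(x/h)=o(\Lambda)$. So, for large $x$,
$$4N\overline F(x/K)\le e^{-\Lambda/2}.\tag{14}$$

Assume (a), and let $K\ge16$. Since $N(x)=O(N(x/K))$, we have $\mathbf P\{S_N>x/K\}\le2N\overline F(x/K)$. Since $\mathbf P\{S_m\ge-h\}\ge1/2$ for $m\le N$, a first passage decomposition and (14) give
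$$\mathbf P\Big\{\max_{m\le N}S'_m>x/K+h\Big\}\le\mathbf P\Big\{\max_{m\le N}S_m>x/K+h\Big\}\le e^{-\Lambda/2}.$$
The steps of $S'$ are at most $h$. With $d=x/K+2h$, the strong Markov property therefore yields $\mathbf P\{S'_N>jd\}\le e^{-j\Lambda/2}$ for integers $j\ge0$. As $\lambda d=(2/K+o(1))\Lambda$, it follows that $\mathbf Ee^{\lambda S'_N}\le2e^{\lambda d}$. The upper limit in (C) is thus at most $2/K$, and $K$ is arbitrary.

Assume instead that $N$ has order $1$, and put $\ell(y)=N(y)\overline F(y)$. For large $y$ we have $B(2y,h(2y))\ge\overline F(y)^2$. So (B) gives $\ell(y)^2\le\ell(2y)$ for $y\ge y_0$, say. Given $y\in[y_0,x/16]$, choose $j$ with $2^jy\in(x/16,x/8]$. By (14),
$$\ell(y)\le\ell(2^jy)^{2^{-j}}\le e^{-2\lambda y}.$$

By (A), $F$ is long-tailed, so $\Lambda=o(x)$ and $z\equiv1/\lambda\to\infty$. Also $z\le h$ for large $x$. By (9),
$$
\begin{aligned}
\mathbf Ee^{\lambda\min(\xi,h)}-1&\le CD(z)+\int_z^h\lambda e^{\lambda y}\overline F(y)\,dy\\
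&\le CD(z)+\frac1{N(z)}\int_1^\infty e^u\min\Big\{\sup_{y\ge z}\ell(y),\,e^{-2u}\Big\}du .
\end{aligned}
$$
By (1) and dominated convergence, this is $o(1/N(z))$. Since $N(x)/N(z)\le Cx/z=2C\Lambda$, condition (C) follows. $\square$

PROOF OF THEOREM 1. Assume (b). By Lemma 3 we may take $h$ regular. For fixed $K$, condition (C) and the exponential Chebyshev inequality give
$$\mathbf P\{S'_{KN}>2x/3\}\le e^{-4\Lambda/3+o(\Lambda)}=o(N\overline F(x)).$$
Lemma 2, applied to the zone $KN$, yields (a).

Conversely, (a) implies (b) by Lemmas 4, 3 and 5. Lemma 4 uses only $K=1$, so the same three lemmas prove the assertion about zones of order $1$. $\square$

**4. Finite variance: proof of Theorem 2.** Write $b=b(x)$, $t=x/b\to\infty$ and $R=-\log\overline F$. Let $Z$ be standard normal. Note that (8) holds with $h=b$.

PROOF OF (i). For integer $y\to\infty$ and $n=N(y)$, assumption (6) gives
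$$\mathbf E\{\overline F(y-S_{n-1});\ M_{n-1}\le b(y),\ S_{n-1}\le y/2\}\le\frac{\mathbf P\{S_n>y\}}n\le(1+o(1))\overline F(y).\tag{15}$$
By the central limit theorem this implies $\overline F(y-b(y))\le C\overline F(y)$.

Take any real sequence $x\to\infty$, and consider the monotone functions
$$v_x(s)=\frac{\overline F(x+sb)}{\overline F(x)},\qquad\sigma_x(s)=\frac{b(x+sb)}{b}.$$
They are locally bounded. By Helly's theorem they converge pointwise along a subsequence, to $v$ and $\sigma$ say, where $v(0)=1$ and $1/C\le\sigma\le C$. At a common continuity point $s$ of $v$ and $\sigma$, apply (15) with $y=[x+sb]$. The central limit theorem and Fatou's lemma give
$$\mathbf Ev(s+\sigma(s)Z)\le v(s).$$

Start the chain $X_{k+1}=X_k+\sigma(X_k)Z_{k+1}$ at such a point $s$, where the $Z_k$ are independent copies of $Z$. Then $v(X_k)$ is a nonnegative supermartingale. The chain is a Brownian motion observed at stopping times with gaps in $[C^{-2},C^2]$, so $\liminf X_k=-\infty$ almost surely. Stopping at the first passage below $s'<s$ gives $v(s)\ge v(s')$. As $v$ is nonincreasing, $v\equiv1$. This proves (4).

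For integer $x$ and fixed $L$,
$$
\begin{aligned}
\mathbf P\{S_N>x\}\ge{}&N\overline F(x+Lb)\,\mathbf P\{S_{N-1}\ge-Lb,\ M_{N-1}\le b\}\\
&+\binom N2B(x,b)\,\mathbf P\{S_{N-2}\ge0,\ M_{N-2}\le b\}.
\end{aligned}
$$
The last probability tends to $1/2$, and $L$ is arbitrary. So (4) and (6) give (5) along the integers. It extends to real $x$ because $B(x,b(x))\le B([x],b([x]))$.

It remains to bound $\theta$. Since $N(x)\Lambda(x)\le N(\lceil x\rceil)\Lambda(\lceil x\rceil)$ for large $x$, we may again take $x$ integer. Along a sequence with $x\ge cN$, we have $\Lambda=o(x)=o(t^2)$ by (4).

Along a sequence with $x=o(N)$, fix $u>0$ and split the summands into $m=[t^2/u^2]$ blocks of almost equal length. Each block sum exceeds $x/m$ with probability $\mathbf P\{Z>u\}+o(1)$. Multiplying these probabilities and then letting $u\to\infty$, we get
$$\log\mathbf P\{S_N>x\}\ge-(1+o(1))t^2/2.$$
Now (6) gives $\theta\le1$. $\square$

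PROOF OF (ii). By (4) and the growth bound on $N$, the function $h=b$ is regular. Choose $\delta<1/4$ with $(1-\delta)^2>\theta$. By Lemma 2 it suffices to prove
$$\mathbf P\{S'_N>(1-\delta)x\}=o(e^{-\Lambda}).\tag{16}$$
We use Bennett's inequality [3]: for $y,z>0$ and $H(u)=(1+u)\log(1+u)-u$,
$$\mathbf P\Big\{\sum_{i\le N}\min(\xi_i,z)>y\Big\}\le\exp\Big(-\frac N{z^2}H\Big(\frac{zy}N\Big)\Big).\tag{17}$$
If $\Lambda\le\frac12t\log t$, then (17) with $z=b$ gives (16).

Suppose that $\Lambda>\frac12t\log t$, and put $z=x/t^3$. Since $N$ has order $2$, we have $b(w)\ge cw/t$ for $1\le w\le x$. So $O(t\log t)$ steps $w\mapsto w-b(w)$ lead from $x$ to below $\max(z,1)$. By (4), each step above a large fixed level changes $R$ by an arbitrarily small amount, and $R$ is bounded below that level. Hence $R(x)-R(z)=o(t\log t)$, that is,
$$N\overline F(z)=e^{-(1+o(1))\Lambda}.$$

Consequently, the probability that two or more summands exceed $z$ is $o(e^{-\Lambda})$. If at most one does, then $S'_N\le b+\sum_{i\le N}\min(\xi_i,z)$. Since $zx/N=1/t\to0$, inequality (17) with $y=(1-\delta)x-b$ gives the bound
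$$\exp(-(1+o(1))(1-\delta)^2t^2/2)=o(e^{-\Lambda}).$$
This proves (16). $\square$

PROOF OF (iii). Now $b(w)\ge cb\,(w/x)^{p/2}$ with $p<2$. At most $1+Ct2^{-j(1-p/2)}$ steps $w\mapsto w-b(w)$ are needed to cross $[2^{-j-1}x,2^{-j}x]$. Since $\log x=o(t)$, a bounded level is reached from $x$ in $O(t)$ steps. So (4) gives $R(x)=o(t)$, whence $\theta=0$. The equivalences follow from (i), (ii) and the implications (2) $\Rightarrow$ (3) $\Rightarrow$ (6). $\square$

**5. Lower limits: proof of Theorem 3.** Let $\rho(x)$ be the ratio in the theorem, and put $\beta=\alpha\sqrt a$. If $\rho$ is bounded, the first inequality in (15) gives $\overline F(x-b(x))\le C\overline F(x)$. Then $R(x)=O(x^\alpha)$ and $\hat\gamma<\infty$. This settles the case $\hat\gamma=\infty$.

From now on $\hat\gamma<\infty$. As in [17, 9, 8], we average the ratio against weights that are barely nonintegrable. Fix a small $\varepsilon>0$.

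LEMMA 6. *There exist a constant $A$, a nondecreasing concave function $g$ with $g(0)=0$ and $\mathbf E(1+\xi^2)e^{g(\xi_+)}<\infty$, and continuous increasing positive functions $W_U$ on $[1,\infty)$, $U\ge1$, such that:*

(i) *$\mathbf E\{W_U(\xi);\xi>1\}$ is finite and tends to infinity with $U$. Uniformly in $U$, the function $W_U$ is locally bounded and tends to infinity.*

(ii) *For $1\le y\le x$,*
$$W_U(x)\le(x/y)^3\,W_U(y)\exp\big((x-y)\min\{g(y)/y,\,Ax^{\alpha-1}\}\big).$$

(iii) *For every $s\in\mathbf R$,*
$$\limsup_{y\to\infty}\,\sup_U\Big|\log\frac{W_U(y+sb(y))}{W_U(y)}-\hat\gamma\beta s\Big|\le\varepsilon\beta|s|.$$

PROOF. Let $\hat\gamma>0$, and assume $\varepsilon$ is so small that $\alpha(\hat\gamma+\varepsilon)\le\hat\gamma-\varepsilon$. Put
$$g(x)=(\hat\gamma-\varepsilon)x^\alpha,\qquad W_U(x)=\exp\big(g(x)+2\varepsilon\min(x,U)^\alpha\big).$$
Property (i) follows from the definition of $\hat\gamma$. Property (ii) follows from $x^\alpha-y^\alpha\le(x-y)\min\{\alpha y^{\alpha-1},x^{\alpha-1}\}$, and (iii) from $(y+sb(y))^\alpha-y^\alpha\to\beta s$.

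Let $\hat\gamma=0$. We use a construction from [8], which is a concave version of Lemma 1 of [9]. Let $\mathbf E'$ denote expectation under the measure $\frac12(1+\xi^2)\,d\mathbf P$. Under this measure $\zeta=\xi_+^\alpha$ has no exponential moment.

Starting from $u_0=0$ and $\psi(0)=0$, define a continuous piecewise linear $\psi$, with breakpoints $u_j\ge2^j$ and decreasing positive slopes, so that
$$\mathbf E'e^{\psi(\min(\zeta,u_j))}-\mathbf E'e^{\psi(\min(\zeta,u_{j-1}))}=2^{-j}.$$
This is possible: if the previous slope is kept and $u_j$ is large, the difference exceeds $2^{-j}$, and we then lower the slope.

We get $\mathbf E'e^{\psi(\zeta)}=2$, so $\psi(u)=o(u)$. Also $\mathbf E'\{\zeta e^{\psi(\zeta)};\zeta>u_j\}\ge1/2$ for all $j\ge1$, so $\mathbf E'\zeta e^{\psi(\zeta)}=\infty$. Put
$$g(x)=\psi(x^\alpha),\qquad W_U(x)=x^2\min(x,U)\,e^{g(x)}.$$
Then (i) holds. Properties (ii) and (iii) follow from $g(x)=o(x^\alpha)$ and the concavity bound $g(x)-g(y)\le(x-y)g(x)/x$. $\square$

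Write $W=W_U$ and
$$J(y)=\int_1^\infty\mathbf P\{S_{N(x)-1}>x-y,\ M_{N(x)-1}\le y\}\,dW(x).$$
Define $J^-(y)$ in the same way with $M_{N(x)-1}<y$. Put $c_\pm=\mathbf Ee^{\beta(\hat\gamma Z\pm\varepsilon|Z|)}$.

LEMMA 7. *Uniformly in $U$, we have $J(y)\le CW(y)$ for $y\ge1$ and, as $y\to\infty$,*
$$(c_--o(1))W(y)\le J^-(y)\le J(y)\le(c_++o(1))W(y).$$

PROOF. Fix $L\ge3$ and write $b=b(y)$. Uniformly in $x\le y+Lb$, both integrands equal $\mathbf P\{bZ>x-y\}+o(1)$. This follows from the central limit theorem and, for $x$ far below $y$, from Chebyshev's inequality. So this range contributes
$$\mathbf EW\big(\max\{1,\ y+b\min(Z,L)\}\big)+o(W(y)).$$
By Lemma 6(iii), this gives the stated bounds when first $y\to\infty$ and then $L\to\infty$. We have to show that the range $x>y+Lb$ is negligible.

Let $\eta_i=\xi_i\mathbf 1\{\xi_i\le y\}+\mathbf E\{\xi;\xi>y\}$. These variables have mean zero and variance at most $1$. Their sum dominates $S_n$ on $\{M_n\le y\}$. If $0<\lambda\le(g(y)+L)/y$, then $\lambda u\le g(u)+L$ for $0\le u\le y$, by concavity. Therefore
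$$\mathbf Ee^{\lambda\eta_1}\le1+\frac{\lambda^2}2\Big(1+\mathbf E(|\xi|+1)^2\big(e^{\lambda+\min\{\lambda\xi_+,\,g(\xi_+)+L\}}-1\big)\Big).\tag{18}$$
The last expectation is finite, does not depend on $y$, and tends to zero with $\lambda$.

For $j\ge0$ put $X=2^jy$, $m=N(2X)$,
$$V=\eta_1+\dots+\eta_m+\sqrt{2m},\qquad\lambda_0=\min\{g(y)/y,\,AX^{\alpha-1}\}.$$
Note that $\lambda_0\sqrt m\le C$. A sum of at most $m$ of the $\eta_i$ is at least $-\sqrt{2m}$ with probability at least $1/2$. So on $[X,2X]$ the integrand of $J$ is at most $2\mathbf P\{V>x-y\}$. By Lemma 6(ii), for $z\in[X,2X]$ the interval $[z,2X]$ contributes at most
$$2\cdot8^{j+1}\,W(y)\,\mathbf E\{e^{\lambda_0V};\,V>z-y\}.\tag{19}$$

For $j\ge1$ take $z=X$ and $\lambda=\lambda_0+2Lj/X\le(g(y)+L)/y$. The expectation in (19) is then at most $e^{-Lj}\mathbf Ee^{\lambda V}$. Since $j\le\log_2X$, inequality (18) shows that $\mathbf Ee^{\lambda V}$ is bounded in $j$ and $y$. For large $y$ the bound can be taken independent of $L$. So these intervals contribute at most
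$$CW(y)\sum_{j\ge1}8^je^{-Lj},$$
and the sum tends to zero as $L\to\infty$.

For $j=0$, inequality (18) shows that $\mathbf Ee^{\lambda_0V}$ is bounded. Taking $z=y$ and $L=3$, we obtain $J(y)\le CW(y)$. Moreover, $V/\sqrt m$ converges in law to $Z+\sqrt2$ as $y\to\infty$. Along a sequence with $\lambda_0\sqrt m\to\ell$, inequality (18) gives
$$\limsup\mathbf Ee^{\lambda_0V}\le\mathbf Ee^{\ell(Z+\sqrt2)}.$$
Hence $e^{\lambda_0V}$ is uniformly integrable as $y\to\infty$. So (19) with $z=y+Lb$ is also negligible as $L\to\infty$. $\square$

PROOF OF THEOREM 3. Singling out a largest summand, we get
$$\mathbf EJ^-(\xi)\le\int_1^\infty\rho(x)\overline F(x)\,dW_U(x)\le\mathbf EJ(\xi).$$
On the other hand,
$$\int_1^\infty\overline F(x)\,dW_U(x)=\mathbf E\{W_U(\xi)-W_U(1);\ \xi>1\}\to\infty\qquad\text{as }U\to\infty.$$
Bounded ranges of $x$ contribute $O(1)$ to these expressions. So do the values of $\xi$ below any fixed level, since $J$ is nondecreasing. By Lemma 7, $\liminf\rho\le c_+$ and $\limsup\rho\ge c_-$. Both constants tend to $e^{\beta^2\hat\gamma^2/2}$ as $\varepsilon\to0$. $\square$

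**6. Finite variance: local properties.** Let $\mathbf E\xi=0$ and $\mathbf E\xi^2=1$. Suppose that $F$ is concentrated on a translate of $\mathbf Z$ and on no coarser lattice. Put $f_n(x)=\mathbf P\{x-1<S_n\le x\}$ and $f=f_1$, and assume $f(x)>0$ for large $x$. As before, $b=\sqrt{N(x)}$ and $t=x/b$.

THEOREM 4. *Let $N$ be a zone of order $p<2$ with $N(x)\ge cx$. Then $f_n(x)\sim nf(x)$ uniformly in $n\le N(x)$ if and only if*
$$f(x+y)\sim f(x)\quad\text{uniformly in }|y|\le b,\tag{20}$$
$$N(x)\int_{|y|>b,\ y\le x/2}f(x-y)\,F(dy)=o(f(x)).\tag{21}$$

PROOF. Call a summand big if its absolute value exceeds $b$.

*Sufficiency.* There is $\varepsilon=\varepsilon(x)\to0$ such that, for all $w>b$,
$$N\int_{|z|>b,\ z\le w/2}f(w-z)\,F(dz)\le\varepsilon\max(1,x/w)^pf(w).$$
For $w\le x$ this follows from (21) at the level $w$. For $w>x$ we use in addition (20) at the level $w$, on the range $b<|z|\le b(w)$.

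For $y>b$, let $T_k(y)$ be the probability that $\xi_1\ge\dots\ge\xi_k$ are all big and $S_k=y$. If $k\ge2$, then on this event $\xi_k\le y/2$, $S_{k-1}>b$ and $S_{k-1}\ge(k-1)y/k$. The induction of Lemma 1 gives
$$N^{k-1}T_k(y)\le f(y)\prod_{j=2}^k\varepsilon\max\Big(1,\frac{kx}{jy}\Big)^p.$$
For $y\ge x/3$ this is at most $f(y)[\varepsilon(3e)^p]^{k-1}$.

Let $S''$ be the sum of those of the first $n$ summands that are not big. Then $\mathbf Ee^{|S''|/b}\le C$. As in the proof of Theorem 2(iii), condition (20) gives $f(x)=e^{-o(t)}$. Hence $\mathbf P\{S''>x/2\}=o(f(x))$. Condition (20) also gives
$$|\log(f(x-s)/f(x))|\le o(1)(1+|s|/b)\qquad\text{uniformly in }s\le x/2+1.$$
Now split according to the number $k$ of big summands, as in (13). The term $k=1$ is equivalent to $nf(x)$, and the terms $k\ge2$ add up to $o(nf(x))$.

*Necessity.* Put $n=N(x/2)$ and $d=\sqrt n$, and let $\phi$ be the standard normal density. Gnedenko's local limit theorem [10] states that $d\,f_{n-1}(u)=\phi(u/d)+o(1)$ uniformly in $u$. Imposing $M_{n-1}\le d$ changes $f_{n-1}(u)$ by at most $n\overline F(d)\sup f_{n-2}=o(1/d)$. Consider the case of exactly one summand above $d$. For fixed $L$, uniformly in $y\ge x/2$, it gives
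$$f(y)\ge\frac{1-o(1)}d\int_{|z-y|\le Ld}\phi\Big(\frac{y-z}d\Big)F(dz).\tag{22}$$
In particular $f(x)\ge c\min_{[x-2d,\,x-d]}f$, so $f(x)=e^{-o(x)}$.

By (22) with $y=x$, the measures $(f(x+sd)/f(x))\,ds$ are locally bounded. Let $\nu$ be a vague limit point. By (22), $\nu\ge\nu*\phi$. Thus $\nu*\phi$ is a nonnegative superharmonic function of the recurrent Gaussian random walk, and it equals a constant $\kappa$ almost everywhere. The nonnegative measure $\nu-\kappa\,ds$ has zero convolution with $\phi$, so $\nu=\kappa\,ds$. Using (22) with $y=x$ once more, we find $\kappa\le1$.

To prove $\kappa\ge1$ we extract a Bernoulli part, as in [12]. Some convolution power of $F$ has two atoms at distance $1$. So, up to a measure of mass $O(e^{-cn})$, the law of $S_n$ is a mixture of translates of the binomial law with parameters $m=[cn]$ and $1/2$.

The binomial weights satisfy $\pi_{i+j}\pi_{i-j}\ge e^{-Cj^2/m}\pi_i^2$ when $|i-m/2|\le m/8$ and $|j|\le m/8$. For other $i$ they are exponentially small. By the inequality of arithmetic and geometric means,
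$$f_n(x+j)+f_n(x-j)\ge2e^{-Cj^2/n}f_n(x)-O(e^{-cn})$$
for integers $0\le j\le d$. The error is $o(f(x))$, because $n\ge cx$. Averaging over $j\le\delta d$ gives $\kappa\ge e^{-C\delta^2}$ for every small $\delta>0$. Hence $\kappa=1$.

Thus $f(x)$ is equivalent to the average of $f$ over any interval of length comparable to $b$ within distance $O(b)$ of $x$. Applying this at $x$ and at $x+y$, with the same interval, we obtain (20).

By (20), the case of exactly one big summand contributes at least $(1-o(1))nf(x)$ to $f_n(x)$. The case of exactly two big summands, with the remaining sum in $[-b,b]$, contributes at least $cn^2$ times the integral in (21). This proves (21). $\square$

The proof of sufficiency also shows that, given $x-1<S_n\le x$, the summands other than the largest are asymptotically i.i.d. with law $F$ in total variation. This is the form of condensation studied by Armendáriz and Loulakis [1].

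**7. Corollaries for linear and power zones.** Recall that $F\in\mathcal S^*$ means $\mathbf E\xi_+<\infty$ and
$$\int_0^x\overline F(x-y)\overline F(y)\,dy\sim2\overline F(x)\,\mathbf E\xi_+.$$

COROLLARY 1. *Let $\mathbf E\xi=0$. If the principle of a single big jump holds in the region $x\ge\gamma n$ for one $\gamma>0$, then it holds for every $\gamma>0$, and $F\in\mathcal S^*$.*

PROOF. The zone has order $1$, and (1) is the law of large numbers. So the first assertion follows from Theorem 1. For $h\le y\le x/2$ we have $\overline F(x-y)\overline F(y)\le B(x,h)$. By (B), this range contributes $o(\overline F(x))$ to the integral. By (A), the range $[0,h]$ contributes $(1+o(1))\overline F(x)\mathbf E\xi_+$. $\square$

COROLLARY 2. *Let $\mathbf E\xi=0$ and $\mathbf E\xi^2=1$. Then $\mathbf P\{S_n>n\}\sim n\overline F(n)$ as $n\to\infty$ if and only if*
$$\overline F(x-\sqrt x)\sim\overline F(x)\qquad\text{and}\qquad xB(x,\sqrt x)=o(\overline F(x)).$$
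*In that case the principle holds in every region $x\ge\gamma n$, $\gamma>0$.*

This follows from Theorem 2(iii) and Corollary 1. The first condition is the square-root insensitivity known from queueing theory; see [2].

Combining Theorems 2 and 3, we obtain an analogue of Theorem 4 of [9] for growing $n$.

COROLLARY 3. *In the setting of Theorem 3, let $\hat\gamma=0$. If the ratio in that theorem has a limit in $[0,\infty]$, then the limit is $1$ and the principle of a single big jump holds in the zone $N$.*

**8. Counterexamples.** The first example shows that the two-jump condition in Corollary 2 does not follow from square-root insensitivity, even for a law in $\mathcal S^*$ with decreasing hazard rate.

EXAMPLE 1. Let $\zeta\ge0$ have tail $e^{-R(x)}$, with $R$ continuous and piecewise linear. Take $R(x)=x$ on $[0,x_1]$, where $x_1$ is large. Put $x_{j+1}=j^{-3}e^{R(x_j)}$, and give $R$ the slope $r_j=(jx_{j+1})^{-1/2}$ on $[x_j,x_{j+1}]$.

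By induction $x_{j+1}\ge x_j^4$, so $R$ is concave and $r_jx_j\to0$. On $[x_j,x_{j+1}]$ the tail equals $c_je^{-r_jx}$, where $c_j\sim j^{-3}/x_{j+1}$. Since $\sum c_jr_j^{-2}<\infty$, the variance is finite. Since $\sqrt x\,R'(x)\to0$, the tail is square-root insensitive.

For $y\le x/2$ we have $R(x)-R(x-y)\le yR'(y)$. Moreover,
$$\int_{x_1}^\infty e^{yR'(y)-R(y)}\,dy\le\sum_j c_jx_{j+1}<\infty .$$
So the law belongs to $\mathcal S^*$, by dominated convergence. However, at $x=x_{j+1}$, for independent copies $\zeta_1,\zeta_2$ of $\zeta$,
$$\frac{x\,\mathbf P\{\zeta_1+\zeta_2>x,\ x/4<\zeta_2\le x/2\}}{\mathbf P\{\zeta>x\}}=\frac{x^2c_jr_j}4\sim\frac{\sqrt x}{4j^{7/2}}\to\infty .$$
Centering and scaling preserve these properties. For the standardized variable the relation $\mathbf P\{S_n>n\}\sim n\overline F(n)$ therefore fails.

The second example shows that, without a growth restriction on $N$, two jumps no longer control three.

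EXAMPLE 2. Let $y_1$ be large and $y_{j+1}=e^{y_j}$. Take a symmetric $F$ with unit variance and
$$\overline F(x)=c\Big(x^{-9/2}+\sum_jy_j^{-5/2}(1-x/y_j)_+^4\Big),\qquad x\ge1 .$$
Put $N(x)=[y_j^{7/4}]$ for $\frac52y_j\le x<\frac52y_{j+1}$. Then $N(x)\le x^{7/4}$ and $\theta=0$.

For such $x$ write $y=y_{j+1}$, so that $N\le(\log y)^2$. At a point $u\in[x/2,x]$, the only significant term of the sum is $y^{-9/2}((y-u)_+/\sqrt y)^4$. This gives (4). It also gives $\overline F(x-z)\le C(1+z^4/y^2)\overline F(x)$ for $0\le z\le x/2$. Hence
$$\frac{NB(x,b)}{\overline F(x)}\le CN\big(\overline F(b)+y^{-2}\,\mathbf E\min(\xi_+,2y)^4\big)=o(1)+O(Ny^{-1/2}),$$
and (5) holds.

Now take $x=\frac52y_j$. With probability at least $cy_j^{-9/4}$, exactly three of the $N$ summands exceed $0.9y_j$ and the others have a nonnegative sum. Since $N\overline F(x)=O(y_j^{-11/4})$, relation (3) fails.

## REFERENCES

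[1] Armendáriz, I. and Loulakis, M. (2011). Conditional distribution of heavy tailed random variables on large deviations of their sum. *Stochastic Process. Appl.* **121** 1138–1147.

[2] Asmussen, S., Klüppelberg, C. and Sigman, K. (1999). Sampling at subexponential times, with queueing applications. *Stochastic Process. Appl.* **79** 265–286.

[3] Bennett, G. (1962). Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* **57** 33–45.

[4] Berger, Q., Birkner, M. and Yuan, L. (2023). Collective vs. individual behaviour for sums of i.i.d. random variables: appearance of the one-big-jump phenomenon. arXiv preprint.

[5] Borovkov, A. A. and Borovkov, K. A. (2008). *Asymptotic Analysis of Random Walks: Heavy-Tailed Distributions.* Cambridge Univ. Press.

[6] Chistyakov, V. P. (1964). A theorem on sums of independent positive random variables and its applications to branching random processes. *Theory Probab. Appl.* **9** 640–648.

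[7] Denisov, D., Dieker, A. B. and Shneer, V. (2008). Large deviations for random walks under subexponentiality: the big-jump domain. *Ann. Probab.* **36** 1946–1991.

[8] Denisov, D., Foss, S. and Korshunov, D. (2008). On lower limits and equivalences for distribution tails of randomly stopped sums. *Bernoulli* **14** 391–404.

[9] Foss, S. and Korshunov, D. (2007). Lower limits and equivalences for convolution tails. *Ann. Probab.* **35** 366–383.

[10] Gnedenko, B. V. and Kolmogorov, A. N. (1954). *Limit Distributions for Sums of Independent Random Variables.* Addison–Wesley.

[11] Heyde, C. C. (1968). On large deviation probabilities in the case of attraction to a non-normal stable law. *Sankhyā Ser. A* **30** 253–258.

[12] McDonald, D. (1979). On local limit theorem for integer-valued random variables. *Theory Probab. Appl.* **24** 613–619.

[13] Nagaev, A. V. (1969). Integral limit theorems taking large deviations into account when Cramér's condition does not hold. I, II. *Theory Probab. Appl.* **14** 51–64, 193–208.

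[14] Nagaev, S. V. (1979). Large deviations of sums of independent random variables. *Ann. Probab.* **7** 745–789.

[15] Pinelis, I. F. (1985). Asymptotic equivalence of the probabilities of large deviations for sums and maximum of independent random variables. *Trudy Inst. Mat.* **5** 144–173 (in Russian).

[16] Rozovskii, L. V. (1993). Probabilities of large deviations on the whole axis. *Theory Probab. Appl.* **38** 53–79.

[17] Rudin, W. (1973). Limits of ratios of tails of measures. *Ann. Probab.* **1** 982–994.
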